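# Theory of the Classical Ground States of Buckled Cuprate Bilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical ground states are studied, with no assumption about their form, for the anisotropic superexchange Hamiltonian of a buckled CuO₂-Y-CuO₂ bilayer [N. E. Bonesteel, Phys. Rev. B **47**, 11302 (1993)]. Let $\phi$ be the spin-orbit angle and $j=J_{12}/J$ the relative interlayer exchange. (1) The in-plane Néel state is the global ground state exactly when $j\ge j_c=(1-\cos\phi)(2+\cos\phi)/\cos\phi$. (2) The transition at $j_c$ is of third order. For small $\phi$ the energy gained per site just below $j_c$ lies asymptotically between $1/54$ and $1/27$ times $JS^2(j_c-j)^3/\phi^4$. In every ground state the out-of-plane amplitude scales as $j_c-j$ and its wave number as $(j_c-j)^{1/2}$. (3) For weak interlayer exchange the ground state of the long-wavelength theory is exactly a locked pair of counter-rotating cycloids.

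## I. Introduction

A Dzyaloshinski-Moriya (DM) interaction with the same sign on successive bonds twists an antiferromagnet into a spiral. If two such layers are related by inversion, their twists are opposite and the exchange between them is frustrated. Coffey, Rice and Zhang [1] noticed the spiral tendency of a buckled layer of YBa₂Cu₃O$_{6+x}$. Bonesteel [2] derived the full bilayer Hamiltonian and showed that the spin waves of the Néel state become stable above a critical interlayer coupling. He expected the stability to be global, but did not prove it. He also left the ground state below the critical coupling undetermined, even for one layer.

The main motivation for the present work is that the same difficulty remains in the later theory of easy-plane chiral magnets. Chovan, Papanicolaou and Komineas [3] located the linear instability of the uniform state of one layer. They found numerically that a "nonflat" spiral has lower energy beyond it, and this state also appears as the elliptic cone of Ref. [4]. The exact one-dimensional analysis of Ref. [5] leaves out this regime. For the analogous splay instability of a nematic, critical exponents have been obtained from periodic trial states [6]. All of these calculations give upper bounds on the energy. They cannot exclude other textures, and two-dimensional vortex lattices do compete in easy-plane magnets [7]. Bilayers with opposite DM interactions have been simulated [8]. To our knowledge, no lower bound of the correct order is known at this transition.

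Here such a bound is proved for every spin configuration of the lattice bilayer, uniformly as $\phi\to0$. It fixes the order of the transition and the critical exponents. It also shows that, for small $\phi$, a simple nonflat spiral gains asymptotically at least half as much energy as any state can.

A second motivation is to find the ground state at the other end of the modulated phase. The cycloid is the standard trial state for one layer [3,5]. We prove that a locked pair of cycloids is the absolute minimum for a weakly coupled bilayer.

Section II introduces the model and Section III gives the exact threshold. Section IV treats the transition, Section V treats weak coupling, and Section VI contains the conclusions. The central lattice inequality is proved in the Appendix.

## II. The Bilayer Hamiltonian

Consider classical spins of length $S$ on two periodic $L\times L$ layers $\ell=1,2$, with $L$ even. Let $0<\phi<\pi/2$, $c=\cos\phi$, $s=\sin\phi$, $J>0$ and $J_{12}\ge0$. The Hamiltonian of Ref. [2] is

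$$
\begin{aligned}
H=J\sum_{\ell,i}\Big\{&S^yS^y_{+x}+c(S^xS^x_{+x}+S^zS^z_{+x})\pm s(S^xS^z_{+x}-S^zS^x_{+x})\\
+&S^xS^x_{+y}+c(S^yS^y_{+y}+S^zS^z_{+y})\mp s(S^yS^z_{+y}-S^zS^y_{+y})\Big\}+J_{12}\sum_i\vec S_{1,i}\cdot\vec S_{2,i}.
\end{aligned}\tag{2.1}
$$

Upper signs refer to layer 1, and the subscript $+\mu$ denotes the neighboring site in direction $\mu$. Introduce the unit vectors

$$
n_1=(-1)^{x+y}(S_1^x,-S_1^y,-S_1^z)/S,\qquad n_2=-(-1)^{x+y}(S_2^x,-S_2^y,S_2^z)/S .
$$

Write $n_\ell=(m_\ell,z_\ell)$, where $m_\ell$ is the in-plane part, and set

$$
\bar n=\tfrac12(n_1+n_2)=(m,z),\qquad d=\tfrac12(n_1-n_2)=(u,v).
$$

Then $|\bar n|^2+|d|^2=1$ and $\bar n\cdot d=0$. The in-plane Néel states are those with $d=0$, $z=0$ and $m$ constant.

Brackets denote site averages, and $\|f\|^2=\langle|f|^2\rangle$. Define

$$
D_\mu f=\tfrac12(f_{+\mu}-f_{-\mu}),\qquad \Delta_\mu f=f_{+\mu}+f_{-\mu}-2f,
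$$

$$
|\nabla_\mu f|^2=\tfrac12|f_{+\mu}-f|^2+\tfrac12|f_{-\mu}-f|^2=|D_\mu f|^2+\tfrac14|\Delta_\mu f|^2 .
$$

When the index $\mu$ is omitted from a square, it is summed over. With $\tau=2s/c$ and $\beta=(1-c)/c$, define the quadratic form

$$
Q[(m,z)]=\big\langle|\nabla m|^2+|\nabla z|^2+\beta(|\nabla_xm^y|^2+|\nabla_ym^x|^2)-2\tau z\,D\cdot m\big\rangle .
$$

Rewrite the symmetric bond terms of (2.1) as squared differences and sum the DM terms by parts. The energy per Cu site then exceeds that of an in-plane Néel state by $\frac12cJS^2w$, where

$$
w=\tfrac12\sum_\ell\big(Q[n_\ell]+2\beta\|z_\ell\|^2\big)+\frac{2j}{c}\big(\|u\|^2+\|z\|^2\big).\tag{2.2}
$$

The minimum of $w$ is denoted $w_0$. The letter $C$ denotes positive numerical constants, and $X\asymp Y$ means $Y/C\le X\le CY$.

## III. Stability of the Néel State

Set

$$
j_c=\frac{(1-c)(2+c)}{c},\qquad \epsilon=\frac{c\,(j_c-j)}{2s^2},\qquad \alpha=\frac{2\beta}{\tau^2}=\frac{c}{2(1+c)},\tag{3.1}
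$$

so that $2j/c=\tau^2(1-\alpha-\epsilon)$. Let

$$
\sigma=D\cdot m,\qquad \rho=D_xm^y-D_ym^x,\qquad R=\sigma-\tau z .
$$

Summation by parts gives $\|Dm\|^2=\|\sigma\|^2+\|\rho\|^2$. Since $\frac12\sum_\ell Q[n_\ell]=Q[\bar n]+Q[d]$, Eq. (2.2) becomes

$$
w=U_0+U_1-\epsilon\tau^2\|z\|^2,\tag{3.2}
$$

where

$$
U_0=\big\langle R^2+\rho^2+|\nabla z|^2+\tfrac14|\Delta m|^2+\beta(|\nabla_xm^y|^2+|\nabla_ym^x|^2)\big\rangle,
$$

$$
U_1=Q[d]+\tau^2\big\langle\alpha v^2+(1-\alpha-\epsilon)|u|^2\big\rangle .
$$

To bound $U_1$, split its DM term as $\langle-2\tau\alpha\,vD\cdot u+2\tau(1-\alpha)\,u\cdot Dv\rangle$. The first part is at least $-\frac12\|\nabla u\|^2-2\alpha^2\tau^2\|v\|^2$. The second is at least $-(1-\frac\alpha2)\|\nabla v\|^2-\tau^2(1-\alpha)^2\|u\|^2/(1-\frac\alpha2)$. Hence

$$
U_1\ge\tfrac12\|\nabla u\|^2+\tfrac\alpha2\|\nabla v\|^2+\tau^2\alpha(1-2\alpha)\|v\|^2+\tau^2\Big(\frac{\alpha(1-\alpha)}{2-\alpha}-\epsilon\Big)\|u\|^2.\tag{3.3}
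$$

For $j\ge j_c$ we have $\epsilon\le0$, so $w\ge0$. Equality requires $d=0$, $\Delta_\mu m=0$ and $R=0$. Then $m$ is constant and $z=0$.

Section IV A exhibits states with $w<0$ for $j$ slightly below $j_c$ and large $L$. Because (2.2) is nondecreasing in $j$, these states have $w<0$ at all smaller $j$ as well. This proves the first result.

*For $j\ge j_c$ the ground states of (2.1) are precisely the in-plane Néel states. For $j<j_c$ and large $L$ these are not ground states.*

For small $\phi$, $j_c\simeq3\phi^2/2$. The value $3\phi^2/4$ in Ref. [2] corresponds to counting each interlayer bond twice, as does the Néel energy per site given there.

The argument so far is of Luttinger-Tisza type [9]. Below $j_c$ that method gives only an energy gain of at most order $\epsilon^2$, which is not the true order.

## IV. Onset of the Modulated Phase

### A. Upper bound

Take $d=0$ and the nonflat spiral

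$$
m^y=A\sin qy,\qquad z=B\cos qy,\qquad m^x=\sqrt{1-(m^y)^2-z^2},\qquad B=\frac{A\sin q}{\tau}\le A .
$$

This state has $R=0$. Since $(m^x)^2=\text{const}+\frac12(A^2-B^2)\cos2qy$ and $(m^x)^2\ge1-A^2$,

$$
\|\nabla m^x\|^2\le \frac{A^4\sin^2q}{8(1-A^2)} .
$$

With $p=2\sin(q/2)$, Eq. (3.2) gives

$$
w\le\frac{A^2\sin^2q}{2}\left[\frac{p^2}{\tau^2}+\frac{p^2}{4\cos^2(q/2)}+\frac{A^2}{4c(1-A^2)}-\epsilon\right].
$$

Note that $1/\tau^2+1/4=1/(4s^2)$. Choose $A^2=4c\epsilon/3$, and let $q$ be the allowed wave number nearest to $2s\sqrt{\epsilon/3}$. The square bracket is then $-\epsilon/3+O(\epsilon^2)$. For small $\epsilon>0$ and large $L$,

$$
w_0\le-\tfrac2{27}\,c^3\tau^2\epsilon^3(1-C\epsilon).\tag{4.1}
$$

### B. Lower bound

It is useful to begin with a heuristic description of the mechanism. Suppose that $d=0$ and that $m\simeq(\cos\psi,\sin\psi)$ varies slowly. Then $\nabla\psi\simeq\rho m+\sigma m^\perp$, where $m^\perp=(-m^y,m^x)$. The Jacobian $\nabla|z|\times\nabla\psi$ averages to zero. After substituting $\sigma=\tau z+R$, it contains the term

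$$
\tau\langle z\,m\cdot\nabla|z|\rangle=-\tfrac12\tau\langle z|z|\sigma\rangle\simeq-\tfrac12\tau^2\langle|z|^3\rangle .
$$

The remaining terms are at most $U_0/2$. Thus $U_0$ controls the *cube* of the out-of-plane amplitude. Related cubic identities are known for the Burgers and Kuramoto-Sivashinsky equations [10].

A proof must also allow for vortices, lattice-scale oscillations and regions where the layers disagree. From here on let $\phi\le\pi/3$ and $0<\epsilon\le1/40$. Put

$$
U=U_0+U_1,\qquad E=U_0+\|\nabla d\|^2+\tau^2\|d\|^2,\qquad M^2=E+\tau^2\|z\|^2 .
$$

Since $1/6\le\alpha<1/4$, Eq. (3.3) gives $E\le20U$.

For $0<\delta,\eta\le1/2$, define $\Lambda=\delta\ln(2/\delta)$ and

$$
V(z)=\begin{cases}|z|^3,&|z|\le\delta,\\ \delta z^2/2,&|z|>\delta.\end{cases}
$$

The Appendix proves that every configuration satisfies

$$
\tau^2\langle V\rangle\le2\|Dz\|\,\langle R^2+\rho^2\rangle^{1/2}+C\Big(\tau\|\nabla z\|^2+\eta E+\frac\Lambda\eta M\sqrt E\Big).\tag{4.2}
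$$

Choose $\delta=\epsilon^{9/10}$ and $\eta=\epsilon^{1/6}$, with $\epsilon$ small. Then $\Lambda/\eta\le C\eta$ and $\Lambda^2/\eta^3\le C\eta\epsilon$. Also

$$
\frac\Lambda\eta M\sqrt E\le\Big(\frac\Lambda\eta+\eta\Big)E+\frac{\Lambda^2}{\eta^3}\tau^2\|z\|^2 .
$$

Therefore

$$
\tau^2\langle V\rangle\le2\|Dz\|\,\langle R^2+\rho^2\rangle^{1/2}+C\tau\|\nabla z\|^2+C\eta\big(E+\epsilon\tau^2\|z\|^2\big).\tag{4.3}
$$

The first term on the right is at most $U_0$. With $\Gamma=1+C(\phi+\eta)$, it follows that

$$
\tau^2\langle V\rangle\le\Gamma U+C\eta\epsilon\tau^2\|z\|^2.\tag{4.4}
$$

Minimizing $|z|^3-\lambda z^2$ shows that

$$
V(z)\ge\lambda z^2-\tfrac4{27}\lambda^3\qquad(0\le\lambda\le\delta/2).\tag{4.5}
$$

Insert (4.4) in (3.2) and use (4.5) with $\lambda=\Gamma\epsilon(1+C\eta)$, which is admissible for small $\epsilon$. This gives $w\ge-\frac4{27}\tau^2\lambda^3/\Gamma$. Together with (4.1), it proves the main result.

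*There are numerical constants $\epsilon_0>0$ and $C$ such that, for $0<\phi\le\pi/3$, $0<\epsilon\le\epsilon_0$ and all sufficiently large $L$,*

$$
\frac2{27}\cos^3\!\phi\,(1-C\epsilon)\;\le\;\frac{-w_0}{\tau^2\epsilon^3}\;\le\;\frac4{27}\big(1+C\phi+C\epsilon^{1/6}\big).\tag{4.6}
$$

*The right-hand inequality holds for every $L$.*

Now let $L\to\infty$, and then let $\phi$ and $\epsilon$ tend to zero at any relative rate. The energy gained per Cu site over the Néel state is

$$
\gamma\,JS^2\,\frac{(j_c-j)^3}{\phi^4},\qquad \frac1{54}-o(1)\le\gamma\le\frac1{27}+o(1).\tag{4.7}
$$

The transition is therefore of third order, in the sense that the singular part of the energy is cubic in $j_c-j$.

### C. Amplitude and wavelength

Under the same conditions, Eq. (4.1) shows that a ground state has $w\le-\tau^2\epsilon^3/200$. By (3.2),

$$
\|z\|^2\ge\epsilon^2/200,\qquad U\le\epsilon\tau^2\|z\|^2 .
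$$

Equation (4.4) then gives $\langle V\rangle\le C_1\epsilon\|z\|^2$ for a numerical constant $C_1$. Taking $\lambda=2C_1\epsilon$ in (4.5) yields $\|z\|^2\le C\epsilon^2$. Hence $E\le C\tau^2\epsilon^3$.

Taking instead $\lambda=\epsilon/\sqrt{200}$ yields $\langle V\rangle\ge\epsilon^3/C$. The right side of (4.3) is at most $C\tau\epsilon^{3/2}\|\nabla z\|+C\eta\tau^2\epsilon^3$. For small $\epsilon$ this forces $\|\nabla z\|\ge\tau\epsilon^{3/2}/C$.

Finally, $1+\langle\vec S_1\cdot\vec S_2\rangle/S^2=2\|u\|^2+2\|z\|^2$. Thus *every ground state satisfies*

$$
\|z\|\asymp\epsilon,\qquad \frac{\|\nabla z\|}{\|z\|}\asymp\phi\sqrt\epsilon,\qquad \|d\|\le C\epsilon^{3/2},\qquad 1+\frac{\langle\vec S_1\cdot\vec S_2\rangle}{S^2}\asymp\epsilon^2.\tag{4.8}
$$

The second quantity is the root-mean-square lattice wave number of the out-of-plane modulation, measured from the antiferromagnetic point. The first two exponents are those of the nematic trial states of Ref. [6]. Here they hold without any assumption of periodicity or one-dimensionality.

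## V. Weakly Coupled Layers

Let $\phi\to0$ with $K=j/\phi^2$ fixed, and measure distance in units of $1/\phi$ lattice spacings. In this section $\nabla$ is the ordinary gradient. On smooth periodic textures, $w/\phi^2$ tends to

$$
W=\tfrac12\sum_\ell\langle F(n_\ell)\rangle+2K\langle|u|^2-v^2\rangle,\tag{5.1}
$$

$$
F(n_\ell)=|\nabla n_\ell|^2+2(m_\ell\cdot\nabla z_\ell-z_\ell\nabla\cdot m_\ell)+az_\ell^2,\qquad a=1+2K .
$$

For $d=0$ this is the functional of Ref. [3]. Define $b=b(a)$ and $P$ by

$$
P(\theta)=\sqrt{b+a\cos^2\theta},\qquad \int_0^{\pi/2}(P-1)\,d\theta=0 .
$$

The cycloid is $n=(e\sin\theta,\cos\theta)$, where $e$ is a constant in-plane unit vector and $\nabla\theta=P(\theta)e$. It has $\langle F\rangle=-b$ [3].

At $a=1$, concavity of the square root gives $\frac12(\sqrt b+\sqrt{b+1})\le1<\sqrt{b+1/2}$. Hence $1/2<b\le9/16$ and $P\le5/4$. Below, $a$ is always close to 1.

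### A. One layer

In this subsection the layer index is dropped. We add to $F$ terms of zero mean which turn it into a sum of squares. They belong to the class of null Lagrangians used in Ref. [11] to prove uniqueness of a skyrmion.

For a general texture, write $n=(e\sin\theta,\cos\theta)$ with $e=(\cos\psi,\sin\psi)$, and set

$$
p_1=e\cdot\nabla\theta,\quad p_2=e^\perp\!\cdot\nabla\theta,\quad p_3=\sin\theta\;e\cdot\nabla\psi,\quad p_4=\sin\theta\;e^\perp\!\cdot\nabla\psi .
$$

Then $F=\sum_kp_k^2-2p_1-2zp_4+az^2$. The area form of the sphere pulls back to $\omega=p_1p_4-p_2p_3$. Define

$$
G(\theta)=\int_0^\theta(1-P)\,d\theta',\qquad f=\frac{\cos\theta-G/\sin\theta}{P},\qquad \xi=p_1-P .
$$

Since $\nabla\cdot(Ge)=(1-P)p_1+Gp_4/\sin\theta$, expansion gives

$$
F+b+2\nabla\cdot(Ge)+2f\omega=(p_4+f\xi)^2+(p_3-fp_2)^2+(1-f^2)(\xi^2+p_2^2).\tag{5.2}
$$

The function $G$ is odd and $\pi$-periodic, so $Ge$ and $f$ are smooth on the sphere. Moreover $f$ is odd in $z$. Hence $f$ times the area form is exact, and $f\omega$ is a divergence.

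On $[0,\pi/2]$ the function $G$ is convex and vanishes at both ends, so $f\ge0$ there. Direct differentiation gives

$$
\frac{d}{d\theta}\big[(1-f)P\sin\theta\big]=\sin^2\theta\Big(2-\frac P{1+z}-\frac{az}P\Big).
$$

At $a=1$ we have $P/(1+z)\le1$ and $z/P<\sqrt{2/3}$. For $a$ near 1 the last factor therefore lies in $[1/10,2]$. Integration gives $1-f\asymp\sin^2\theta$ on $[0,\pi/2]$. By symmetry, on the whole sphere,

$$
1-f^2\ge\sin^2\theta/C,\qquad |f-z|\le C\sin^2\theta .
$$

The right side of (5.2) consequently bounds $|r|^2/C$ from above, where $r=(r',r'')$ and

$$
r'=\nabla\cdot m-Pz=(p_4+f\xi)+(z-f)\xi,\qquad r''=\nabla z+Pm=-\sin\theta\,(\xi e+p_2e^\perp).
$$

This pointwise bound extends to the poles by continuity. Averaging gives

$$
\langle F\rangle+b\ge\|r\|^2/C.\tag{5.3}
$$

### B. Two layers

The last term of (5.1) has no definite sign, so (5.3) is not enough. It can be controlled by a divergence involving both layers. Restore the notation of Section II and put

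$$
\bar P=\tfrac12(P_1+P_2),\qquad \tilde P=\tfrac12(P_1-P_2)=azv/\bar P,\qquad y=z^2+|u|^2\in[0,1].
$$

Up to terms linear in the residuals $r_1,r_2$ of the two layers,

$$
\begin{gathered}
\nabla z=-\bar Pm-\tilde Pu,\qquad \nabla v=-\bar Pu-\tilde Pm,\qquad \nabla\bar P=-a(zm+vu),\\
\nabla\cdot m=\bar Pz+\tilde Pv,\qquad \nabla\cdot u=\bar Pv+\tilde Pz .
\end{gathered}
$$

Let $Z=zm-vu$. The constraints $m\cdot u=-zv$ and $|m|^2+v^2=1-y$ give $Z\cdot m=z(1-y)$ and $Z\cdot u=-vy$. Again up to residuals, $\nabla\cdot Z=\bar P(2y-1)$, and

$$
\nabla\cdot\Big(\!-\frac{vu}{\bar P}\Big)=|u|^2-v^2-\frac{av^2y}{\bar P^2},\qquad
\nabla\cdot\Big(\frac{v^2Z}{\bar P^2}\Big)=\frac{v^2(4y-1)}{\bar P}-\frac{2av^4y}{\bar P^3}.
$$

In both identities the omitted terms are bounded by $C|d|\,|r|$, where now $|r|^2=|r_1|^2+|r_2|^2$.

Let $Y$ be $19/20$ of the first vector field plus $1/7$ of the second. Then

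$$
|u|^2-v^2-\nabla\cdot Y\ge\frac{|d|^2}{20}+v^2\Big[\frac{19\,ay}{20\bar P^2}+\frac{1-4y}{7\bar P}-\frac1{10}\Big]-C|d|\,|r|.
$$

The square bracket is affine in $y$. For $a=1$ and $\bar P\le5/4$ it is at least $1/70$ at both $y=0$ and $y=1$. It therefore remains positive for $a$ near 1. Averaging, and using (5.1) and (5.3), gives

$$
W+b\ge\Big(\frac1C-CK\Big)\|r\|^2+\frac K{20}\|d\|^2.\tag{5.4}
$$

For small $K$ this shows that $W\ge-b$. Equality requires $r=0$, and also $d=0$ if $K>0$.

When $r=0$, the function $\zeta=\int dz_\ell/P_\ell$ satisfies $\nabla\zeta=-m_\ell$ and $\nabla^2\zeta=-P_\ell z_\ell$. This is an analytic elliptic equation, so $n_\ell$ is real analytic. It also excludes $z_\ell\equiv\pm1$. On an open set where $|z_\ell|<1$, the vanishing of the squares in (5.2) makes $n_\ell$ a cycloid. By analyticity it is one everywhere.

### C. Return to the lattice

Sampling the cycloid shows that $w_0/\phi^2\le-b+o(1)$ when $L\to\infty$ and then $\phi\to0$.

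For the converse, interpolate lattice ground states linearly on triangles and translate them by a uniformly random vector. This produces stationary random fields. Their mean squared gradient is bounded, because $w_0\le0$. Their laws are therefore tight in $L^2_{\rm loc}$, and any limit is a stationary pair of unit vector fields in $H^1_{\rm loc}$.

Drop the nonnegative gradient term proportional to $\beta$. The remaining part of $w/\phi^2$ differs from the mean of (5.1) for the interpolant by $O(\phi)$. The density in (5.1), integrated against a smooth nonnegative cutoff, is bounded below and lower semicontinuous in $L^2_{\rm loc}$ on fields of length at most one. The limit thus has mean energy at most $\liminf w_0/\phi^2$.

The derivation of (5.4) used only pointwise inequalities and divergences. It applies to $H^1_{\rm loc}$ fields, and a stationary divergence has zero mean. The limit therefore has energy at least $-b$. This proves the third result.

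*There is a $K_0>0$ such that, for $0\le K\le K_0$, the minimum of $W$ over all periodic textures and all periods is $-b(1+2K)$. Each layer of a minimizer is a cycloid, and $n_1=n_2$ if $K>0$. On the lattice, $w_0/\phi^2\to-b(1+2K)$ as $L\to\infty$ and then $\phi\to0$.*

For the physical spins, $n_1=n_2$ means antiparallel in-plane components and parallel out-of-plane components. The two cycloids thus share their direction and period and rotate in opposite senses.

## VI. Conclusions

The spin-wave threshold of the buckled bilayer is also its global threshold. For the estimate $\phi\simeq0.02$ of Ref. [2], $j_c\simeq6\times10^{-4}$. This is far below the experimental bound $j\gtrsim0.01$ quoted there. Within the classical model, no competing texture can therefore displace the Néel state in YBa₂Cu₃O$_{6+x}$.

Below the threshold, the energy and the modulation obey (4.6) and (4.8). The trial state has $d=0$ and the lower bound is uniform in $\phi$, so the energy bounds also apply to a single continuum easy-plane chiral magnet. As $a\uparrow4$, the infimum of $\langle F\rangle$ lies asymptotically between $-(4-a)^3/108$ and $-(4-a)^3/216$. This establishes third order for the upper transition in the classical model of Ba₂CuGe₂O₇ of Ref. [3].

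Several questions remain open. The factor of two in (4.7) has not been closed, and the ground state just below $j_c$ has not been shown to be exactly one-dimensional. The constants $\epsilon_0$ and $K_0$ have not been evaluated, and the ground state between the two regimes is undetermined. Quantum fluctuations have not been included.

## Appendix

Here Eq. (4.2) is proved. For planar vectors, $\times$ denotes the scalar cross product. Write $X\approx X'$ when $|X-X'|\le C(\Lambda/\eta)M\sqrt E$. We use

$$
\|\nabla m\|\le\sqrt2\,M,\qquad \|\Delta m\|\le2\sqrt E,\qquad \|D_\mu f\|\le\|f\|,
$$

and the exact product rule

$$
D_\mu(fg)=(f+\tfrac12\Delta_\mu f)D_\mu g+(g+\tfrac12\Delta_\mu g)D_\mu f.\tag{A1}
$$

**Test functions.** Let $h(z)$ be the even continuous function which vanishes for $|z|\ge1/2$ and has $h'(z)=\min(1,\delta/z)$ for $0<z<1/2$. Set

$$
k(z)=\int_0^zt\,h'(t)\,dt,\qquad \chi=\max(0,\,1-|d|/\eta).
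$$

Then $|h|\le\Lambda$, $|h'|\le1$, $\int|h'|\le2\Lambda$ and $0\le k'\le\delta\le\Lambda$.

For $|z|\le\delta$ we have $|k|=z^2/2$. For $\delta<|z|\le1$ we have $|k|\ge\delta|z|/4$. Hence $2zk\ge V$.

The error in the lattice chain rule is

$$
zD_\mu h-D_\mu k=\tfrac12\int_{z_{-\mu}}^{z_{+\mu}}(z-t)h'(t)\,dt .
$$

On the range of integration $|z-t|\le\sqrt2|\nabla z|$. It follows that

$$
|zDh-Dk|\le C|\nabla z|^2,\qquad |zDh|\le C\Lambda|\nabla z|.\tag{A2}
$$

**An almost curl-free current.** Define $I_\mu=m\times D_\mu m$ and $N_\mu=m\cdot D_\mu m$. Two pointwise algebraic identities are

$$
I=\rho m+\sigma m^\perp-N^\perp,\qquad |m|^2\,D_xm\times D_ym=N\times I.\tag{A3}
$$

Both can be checked in a frame where $m$ lies along the first axis. Applying (A1) to $|m|^2+z^2+|d|^2=1$ gives

$$
N_\mu=-zD_\mu z-d\cdot D_\mu d-\tfrac12\big(D_\mu z\,\Delta_\mu z+D_\mu d\cdot\Delta_\mu d+D_\mu m\cdot\Delta_\mu m\big).\tag{A4}
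$$

All the fields have length at most one, so $\|N\|\le C\sqrt E$. Also $\|I\|\le\sqrt2\,M$. A second application of (A1) gives

$$
\begin{aligned}
D\times I={}&2D_xm\times D_ym\\
&+\tfrac12\big[D_xm\times\Delta_xD_ym-D_ym\times\Delta_yD_xm+(\Delta_xm-\Delta_ym)\times D_xD_ym\big].
\end{aligned}
$$

The mean absolute value of the square bracket is at most $C\|Dm\|\,\|\Delta m\|\le CM\sqrt E$.

Wherever $h\chi\ne0$ we have $|m|^2\ge1/2$. Hence $|h\chi|\le2\Lambda|m|^2$ everywhere, and the second identity in (A3) yields $\langle h\chi\,D\times I\rangle\approx0$.

Now sum by parts. By (A1), $|D(h\chi)-\chi Dh|\le C\Lambda|\nabla d|/\eta$. Therefore $\langle\chi\,Dh\times I\rangle\approx0$. The first identity in (A3), with $\sigma=\tau z+R$, turns this into

$$
-\tau\langle\chi z\,m\cdot Dh\rangle\approx\big\langle\chi(\rho\,Dh\times m+R\,m\cdot Dh)\big\rangle-\langle\chi\,N\cdot Dh\rangle.\tag{A5}
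$$

**The right side of (A5).** We have

$$
(Dh\times m)^2+(m\cdot Dh)^2=|m|^2|Dh|^2\le|Dz|^2 .
$$

The first average is thus at most $\|Dz\|\langle R^2+\rho^2\rangle^{1/2}$.

In the second average, insert (A4). The term $zDz$ contributes at most $C\Lambda E$, by (A2). The term $d\cdot Dd$ contributes at most $\eta E$, because $|d|<\eta$ wherever $\chi\neq0$. The remaining terms contribute at most $C\Lambda M\sqrt E$, because $|Dh|\le\Lambda$.

**The left side of (A5).** By (A2), replacing $zDh$ with $Dk$ costs at most $C\tau\|\nabla z\|^2$. Since $1-\chi\le|d|/\eta$ and $|Dk|\le\delta|Dz|$, replacing $\chi$ with 1 then costs at most $\delta E/\eta$. What remains is

$$
-\tau\langle m\cdot Dk\rangle=\tau\langle k\sigma\rangle=\tau^2\langle zk\rangle+\tau\langle kR\rangle .
$$

The last term is at most $\delta M\sqrt E$ in magnitude, since $|k|\le\delta|z|$.

Collecting these estimates in (A5), multiplying by two and using $2zk\ge V$ gives (4.2).
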